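\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Rs}{\tilde{X}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Full}{\mathrm{Full}}

\begin{document}

\title[Rank one reflexive modules: a short proof]{A short proof of the classification of rank one reflexive modules over rational and minimally elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
N\'emethi and Romano-Vel\'azquez determined the full line bundles on resolutions of rational and minimally elliptic surface singularities. We give a short proof of both classifications. It rests on the fact that every line bundle has exactly one full twist by an exceptional cycle, so that no cohomological criterion for fullness has to be checked. The rational case then needs no vanishing theorem, and the minimally elliptic case needs one, which is proved here in a few lines. The proof also removes the assumption that the exceptional curves are smooth and rational.
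\end{abstract}

\maketitle

\section{Introduction}

Let $\pi\colon\Rs\to X$ be a resolution of a complex normal surface singularity $(X,x)$, with exceptional curve $E$. The study of reflexive $\cO_X$-modules through their pull-backs to $\Rs$ goes back to Artin and Verdier \cite{AV}, who explained the McKay correspondence in this way. Esnault \cite{Es} and Wunram \cite{Wu} extended the method to rational singularities, and Kahn \cite{Ka} to non-rational ones, in particular to the minimally elliptic ones. In their language, the sheaves $(\pi^*M)^{\vee\vee}$ with $M$ reflexive are called \emph{full}. The module $M$ is determined by its full sheaf. Hence the classification of rank one reflexive modules amounts to a description of the set $\Full^1(\Rs)\subset\Pic(\Rs)$ of full line bundles.

N\'emethi and Romano-Vel\'azquez \cite{NR} found such a description for two classes of singularities, and the aim of this note is to prove their two theorems more simply. Let $L$ be the lattice of cycles supported on $E$, let $L'$ be its dual, and put $H=L'/L$. Write $s_h$ for the least anti-nef cycle in the class $h\in H$, and $Z_{min}$ for the fundamental cycle. In the rational case $\cO_{\Rs}(-s_h)$ stands for the unique line bundle with Chern class $-s_h$.

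\begin{introthm}[{\cite[Theorem 3.1]{NR}}]\label{th:A}
For every resolution of a rational singularity,
\[
\Full^1(\Rs)=\{\cO_{\Rs}(-s_h)\}_{h\in H}.
\]
\end{introthm}

For the second theorem, let $\Pic^{\ell'}(\Rs)$ be the set of line bundles with Chern class $\ell'\in L'$.

\begin{introthm}[{cf.\ \cite[Theorem 4.8]{NR}}]\label{th:B}
Let $(X,x)$ be minimally elliptic, and let $\pi$ be a resolution whose minimally elliptic cycle has support $E$ (for instance, the minimal resolution). Then
\[
\Full^1(\Rs)=\Big(\bigcup_{h\in H\setminus\{0\}}\Pic^{-s_h}(\Rs)\Big)\cup\Big(\Pic^{-Z_{min}}(\Rs)\setminus\{\cO_{\Rs}(-Z_{min})\}\Big)\cup\{\cO_{\Rs}\}.
\]
\end{introthm}

In \cite{NR} the inclusion $\subset$ is proved in this generality, and the equality when all components of $E$ are isomorphic to $\mathbb{P}^1$. (Numbering and comparisons refer to the arXiv version.)

The larger part of the work in \cite{NR} lies in showing that the listed bundles are full, by checking the criteria of Esnault and Kahn. This uses duality for cohomology with supports, a generalized Grauert--Riemenschneider theorem and Laufer's computation sequences. The rational case also uses Lipman's theorems on vanishing and global generation. The elliptic case uses results on cohomology and fixed components taken or adapted from \cite[Theorem 7.2.31]{NeBook}, and a separate computation for $h=0$.

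We start instead from the fact that each coset of $L$ in $\Pic(\Rs)$ contains exactly one full line bundle (Lemma~\ref{lem:coset}). It only remains to locate this bundle. In the rational case, a divisor made of discs transversal to $E$ does this at once. In the minimally elliptic case, the list in Theorem~\ref{th:B} meets each coset only once, so the inclusion $\subset$ already forces equality. That inclusion is proved for all $h$ together, from one numerical observation (Lemma~\ref{lem:pos}).

The individual ingredients are not new. Lemmas~\ref{lem:full} and~\ref{lem:coset} combine elementary properties of full sheaves \cite{Es,Ka} with the description of the class group as $\Pic(\Rs)/L$, which goes back to Mumford \cite{Mu}. Transversal discs are a classical device, used by Artin \cite{Ar}. The extremal nef twist of a line bundle was studied by Giraud \cite{Gi}, and fixed components in the elliptic case by Nagy and N\'emethi \cite{NN}. Lemma~\ref{lem:van} is a case of R\"ohr's vanishing theorem (\cite{Ro}, see \cite[Lemma 2.7]{Ok}), and we prove it by the usual induction on cycles. The Riemann--Roch contradiction in Theorem~\ref{th:chern} is that of \cite[Theorem 4.1]{NR}, reached here without dualizing. What this note adds is the observation that these facts suffice.

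Section~\ref{sec:pre} fixes the notation and proves the two lemmas on full sheaves. Theorem~\ref{th:A} is proved in Section~\ref{sec:rat} and Theorem~\ref{th:B} in Section~\ref{sec:ell}.

\section{Preliminaries}\label{sec:pre}

In this section $(X,x)$ is an arbitrary complex normal surface singularity.

\subsection{Setting and notation}
The resolution $\pi$ need not be good, and the irreducible components $E_v$ of $E=\pi^{-1}(x)$ may be singular. We work with germs. Thus $X$ may be shrunk at will, and $H^i(\Rs,\cF)$ means $(R^i\pi_*\cF)_x$. We identify $U=X\setminus\{x\}$ with $\Rs\setminus E$ and write $\iota\colon U\to X$ for the inclusion.

\subsection{The lattice and the Lipman cone}
The intersection form on $L=\bigoplus_v\mathbb{Z}E_v$ is negative definite. Put
\[
L'=\{\ell'\in L\otimes\mathbb{Q} : (\ell',E_v)\in\mathbb{Z}\text{ for all }v\},\qquad
\cS'=\{\ell'\in L' : (\ell',E_v)\le 0\text{ for all }v\}.
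\]
The class of $\ell'$ in $H=L'/L$ is written $[\ell']$, and $\cS'_h$ is the set of elements of $\cS'$ of class $h$. Cycles are ordered coefficientwise. By definition, $s_h$ is the least element of $\cS'_h$, and $Z_{min}$ is the least element of $\cS'_0\setminus\{0\}$; one has $s_0=0$ (see \cite{Ar,NeBook}).

The Chern class $c_1(\cL)\in L'$ of a line bundle is given by $(c_1(\cL),E_v)=\deg\cL|_{E_v}$. In particular $c_1(\cL(\ell))=c_1(\cL)+\ell$ for $\ell\in L$. The canonical cycle is $Z_K=-c_1(\Omega^2_{\Rs})$, and the geometric genus is $p_g=\dim H^1(\Rs,\cO_{\Rs})$.

\subsection{Standard facts}
We use the following textbook results, in which $\cL$ is a line bundle on $\Rs$ and $\ell\in L$. See \cite[\S1]{Ha} for (F1), whose proofs are the same for analytic sheaves, and \cite[Chapters I--II]{BHPV} for the others.

\begin{enumerate}
\item[(F1)] The dual of a coherent sheaf on $X$ is reflexive, and a reflexive sheaf $M$ on $X$ satisfies $M=\iota_*(M|_U)$. If $\cF$ is coherent on a smooth surface, then $\cF^{\vee\vee}$ is locally free, and $\cF\to\cF^{\vee\vee}$ is onto outside a discrete set.
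\item[(F2)] (Grauert's coherence and comparison theorems.) The sheaf $\pi_*\cL$ is coherent and $H^2(\Rs,\cL)=0$. If $H^1(\cL|_\ell)=0$ for all $\ell>0$, then $H^1(\Rs,\cL)=0$.
\item[(F3)] (Riemann--Roch.) For $\ell>0$ one has $\chi(\cL|_\ell)=\chi(\ell)+(c_1(\cL),\ell)$, where $\chi(\ell):=\chi(\cO_\ell)=(Z_K-\ell,\ell)/2$.
\item[(F4)] (Duality on the curve $E_v$.) A line bundle on $E_v$ has $H^1=0$ if its degree exceeds $\deg\omega_{E_v}=(E_v-Z_K,E_v)$.
\end{enumerate}

\subsection{Full sheaves}
The next two lemmas are all that we need to know about fullness.

\begin{lemma}\label{lem:full}
Let $\cM$ be a full line bundle.
\begin{enumerate}
\item[(a)] $\cM$ has a section which vanishes identically on no $E_v$. Hence $-c_1(\cM)\in\cS'$, and $c_1(\cM)=0$ only if $\cM$ is trivial.
\item[(b)] $H^0(\Rs,\cM)=H^0(\Rs,\cM(\delta))$ for every $\delta\in L$ with $\delta\ge0$.
\end{enumerate}
\end{lemma}

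\begin{proof}
Write $\cM=(\pi^*M)^{\vee\vee}$ with $M$ reflexive, so that $\cM|_U=M|_U$.

(a) By (F1), a set of generators of $M_x$ generates $\cM$ at all but finitely many points of $E$. A general linear combination of them is the required section. Its zeros on $E_v$ count $\deg\cM|_{E_v}$, so these degrees are non-negative. If they are all zero, the section has no zero on $E$ and trivializes $\cM$.

(b) By (F1), the composite
\[
M\longrightarrow\pi_*\cM\subset\pi_*(\cM(\delta))\subset\iota_*(M|_U)
\]
is an isomorphism. So both inclusions are equalities.
\end{proof}

\begin{lemma}\label{lem:coset}
For every $\cL\in\Pic(\Rs)$ there is exactly one $\ell\in L$ such that $\cL(\ell)$ is full.
\end{lemma}

\begin{proof}
Put $N=\pi_*\cL$ and $M=N^{\vee\vee}$. Then $\cN=(\pi^*N)^{\vee\vee}$ and $\cM=(\pi^*M)^{\vee\vee}$ are line bundles, and $\cM$ is full. The natural maps $\pi^*N\to\cL$ and $N\to M$ induce maps $\cN\to\cL$ and $\cN\to\cM$. These are isomorphisms over $U$, so their zero divisors $\ell_1$ and $\ell_2$ lie in $L$. Thus $\cL(\ell_2-\ell_1)\cong\cM$ is full.

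If $\cL(\ell)$ is the full sheaf of some reflexive module, then by (F1) that module is isomorphic to $\iota_*(\cL|_U)$, which does not depend on $\ell$. This determines $\cL(\ell)$ up to isomorphism, and its Chern class determines $\ell$.
\end{proof}

\section{Full line bundles of rational singularities}\label{sec:rat}

Suppose that $(X,x)$ is rational, that is, $p_g=0$. By the exponential sequence, a line bundle on $\Rs$ is then determined by its Chern class. The following statement is Theorem~\ref{th:A}.

\begin{theorem}\label{th:rat}
For every resolution of a rational singularity:
\begin{enumerate}
\item each bundle $\cO_{\Rs}(-s_h)$, $h\in H$, is full;
\item there are no other full line bundles.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) For each $v$ choose $-(s_h,E_v)\ge0$ small discs transversal to $E_v$ at smooth points of $E$, and let $D$ be the sum of all these discs. Then $\cO_{\Rs}(D)$ has Chern class $-s_h$, so it is $\cO_{\Rs}(-s_h)$.

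By Lemma~\ref{lem:coset}, $\cO_{\Rs}(D-\delta)$ is full for some $\delta\in L$. Lemma~\ref{lem:full}(a) gives $s_h+\delta\in\cS'_h$, so $\delta\ge0$ by the minimality of $s_h$. Now Lemma~\ref{lem:full}(b) gives
\[
1\in H^0(\Rs,\cO_{\Rs}(D))=H^0(\Rs,\cO_{\Rs}(D-\delta)),
\]
which means that $D-\delta$ is effective. Since $D$ contains no $E_v$, we get $\delta=0$.

(2) Let $\cM$ be a full line bundle and put $h=[-c_1(\cM)]$. Comparing Chern classes, we have $\cM(\ell)\cong\cO_{\Rs}(-s_h)$ for some $\ell\in L$. This bundle is full by (1), so $\ell=0$ by Lemma~\ref{lem:coset}.
\end{proof}

\section{Full line bundles of minimally elliptic singularities}\label{sec:ell}

Suppose now that $(X,x)$ is minimally elliptic, that is, Gorenstein with $p_g=1$. Its minimally elliptic cycle is the unique $C\in L$, $C>0$, such that $\chi(C)=0$ and $\chi(\ell)>0$ for $0<\ell<C$ \cite[\S3]{La}. Except in Example~\ref{ex:sharp}, we assume that the support of $C$ is $E$.

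\begin{lemma}\label{lem:pos}
Let $s\in\cS'\setminus\{0\}$ and $\ell\in L$, $\ell>0$. Then the numbers $\chi(\ell)$ and $-(s,\ell)$ are non-negative, and they are not both zero.
\end{lemma}

\begin{proof}
We have $-(s,\ell)\ge0$ by the definition of $\cS'$. By (F2), $H^1(\cO_\ell)$ is a quotient of $H^1(\Rs,\cO_{\Rs})$, so $\chi(\ell)\ge1-p_g=0$. Suppose that $\chi(\ell)=0$. A minimal cycle among those $0<\ell_1\le\ell$ with $\chi(\ell_1)=0$ satisfies the definition of $C$. Hence $\ell\ge C$, and $\ell$ contains every $E_v$. As $s\ne0$, some $(s,E_v)$ is negative, and so $(s,\ell)<0$.
\end{proof}

\begin{lemma}\label{lem:van}
If $\cL\in\Pic^{-s}(\Rs)$ with $s\in\cS'\setminus\{0\}$, then $H^1(\Rs,\cL)=0$.
\end{lemma}

\begin{proof}
By (F2) it suffices to show that $H^1(\cL|_\ell)=0$ for all $\ell\ge0$. We use induction, the case $\ell=0$ being trivial. For $\ell>0$, Lemma~\ref{lem:pos} gives
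\[
(Z_K-\ell-s,\ell)=2\chi(\ell)-(s,\ell)>0.
\]
So some $E_v\le\ell$ satisfies $(Z_K-\ell-s,E_v)>0$. In the exact sequence
\[
0\to\cL(E_v-\ell)|_{E_v}\to\cL|_\ell\to\cL|_{\ell-E_v}\to0,
\]
the first term therefore has degree $(E_v-\ell-s,E_v)>(E_v-Z_K,E_v)$. It has no $H^1$ by (F4), and the last term has no $H^1$ by induction.
\end{proof}

To treat all classes together, let $t_h$ be the least element of $\cS'_h\setminus\{0\}$. Thus
\[
t_h=s_h\quad\text{for }h\ne0,\qquad t_0=Z_{min}.
\]

\begin{theorem}\label{th:chern}
If $\cM$ is a non-trivial full line bundle and $h=[-c_1(\cM)]$, then $c_1(\cM)=-t_h$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:full}(a), $-c_1(\cM)\in\cS'_h\setminus\{0\}$. Hence $-c_1(\cM)=t_h+\delta$ with $\delta\in L$ and $\delta\ge0$. Suppose that $\delta>0$. In the exact sequence
\[
H^0(\Rs,\cM)\to H^0(\Rs,\cM(\delta))\to H^0(\cM(\delta)|_\delta)\to H^1(\Rs,\cM),
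\]
the first map is onto by Lemma~\ref{lem:full}(b), and the last group is zero by Lemma~\ref{lem:van}. Therefore
\[
0=h^0(\cM(\delta)|_\delta)\ge\chi(\cM(\delta)|_\delta)=\chi(\delta)-(t_h,\delta),
\]
which contradicts Lemma~\ref{lem:pos}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:B}]
The bundle $\cO_{\Rs}=\pi^*\cO_X$ is full. By the uniqueness in Lemma~\ref{lem:coset}, $\cO_{\Rs}(-Z_{min})$ is not. Together with Theorem~\ref{th:chern}, this gives the inclusion $\subset$.

Conversely, let $\cL\in\Pic^{-t_h}(\Rs)$ with $\cL\not\cong\cO_{\Rs}(-Z_{min})$. By Lemma~\ref{lem:coset}, $\cL(\ell)$ is full for some $\ell\in L$. If $\cL(\ell)$ were trivial, we would have $t_h=\ell\in L$, hence $h=0$ and $\cL\cong\cO_{\Rs}(-Z_{min})$, which is excluded. So Theorem~\ref{th:chern} applies to $\cL(\ell)$ and gives $-t_h+\ell=-t_h$. Thus $\ell=0$, and $\cL$ is full.
\end{proof}

\begin{remark}
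If some $E_v$ is not isomorphic to $\mathbb{P}^1$, then $\chi(E_v)=0$, and so $E=C=E_v$. The resolutions covered by Theorem~\ref{th:B} but not by the equality in \cite[Theorem 4.8]{NR} are therefore those in which $E$ is a smooth elliptic curve, or a rational curve with one node or one cusp. In the smooth case, reflexive modules of all ranks were classified by Kahn \cite{Ka}.
\end{remark}

\begin{example}\label{ex:sharp}
The assumption on the support of $C$ cannot be omitted. Take the minimal resolution of a simple elliptic singularity with $E^2=-2$, and a line bundle $\cL$ of degree one on $E$. Since $h^0(\cL|_E)=1$, all sections of $\cL$ vanish at some point $p\in E$. Blow up $p$, and let $E_0$ be the strict transform of $E$ and $E_1$ the new curve, so that $C=E_0$. The pull-back of $\cL$ has Chern class $-(E_0+E_1)/2=-s_h$, where $h$ is the non-zero element of $H$. All its sections vanish on $E_1$, so it is not full by Lemma~\ref{lem:full}(a).
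\end{example}

\begin{thebibliography}{99}

\bibitem{Ar} M. Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem{AV} M. Artin and J.-L. Verdier, \emph{Reflexive modules over rational double points}, Math. Ann. \textbf{270} (1985), 79--82.

\bibitem{BHPV} W. Barth, K. Hulek, C. Peters and A. Van de Ven, \emph{Compact complex surfaces}, 2nd ed., Springer, 2004.

\bibitem{Es} H. Esnault, \emph{Reflexive modules on quotient surface singularities}, J. Reine Angew. Math. \textbf{362} (1985), 63--71.

\bibitem{Gi} J. Giraud, \emph{Improvement of Grauert--Riemenschneider's theorem for a normal surface}, Ann. Inst. Fourier \textbf{32} (1982), no.~4, 13--23.

\bibitem{Ha} R. Hartshorne, \emph{Stable reflexive sheaves}, Math. Ann. \textbf{254} (1980), 121--176.

\bibitem{Ka} C. P. Kahn, \emph{Reflexive modules on minimally elliptic singularities}, Math. Ann. \textbf{285} (1989), 141--160.

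\bibitem{La} H. B. Laufer, \emph{On minimally elliptic singularities}, Amer. J. Math. \textbf{99} (1977), 1257--1295.

\bibitem{Mu} D. Mumford, \emph{The topology of normal singularities of an algebraic surface and a criterion for simplicity}, Publ. Math. IH\'ES \textbf{9} (1961), 5--22.

\bibitem{NN} J. Nagy and A. N\'emethi, \emph{The Abel map for surface singularities III. Elliptic germs}, arXiv:1902.07493.

\bibitem{NeBook} A. N\'emethi, \emph{Normal surface singularities}, Ergeb. Math. Grenzgeb. (3) \textbf{74}, Springer, 2022.

\bibitem{NR} A. N\'emethi and A. Romano-Vel\'azquez, \emph{The classification of reflexive modules of rank one over rational and minimally elliptic singularities}, arXiv:2302.08768; journal version in Ann. Sc. Norm. Super. Pisa Cl. Sci.

\bibitem{Ok} T. Okuma, \emph{Cohomology of ideals in elliptic surface singularities}, arXiv:1804.07558.

\bibitem{Ro} A. R\"ohr, \emph{A vanishing theorem for line bundles on resolutions of surface singularities}, Abh. Math. Sem. Univ. Hamburg \textbf{65} (1995), 215--223.

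\bibitem{Wu} J. Wunram, \emph{Reflexive modules on quotient surface singularities}, Math. Ann. \textbf{279} (1988), 583--598.

\end{thebibliography}

\end{document}
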